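# Resonance counting for general trapping beyond twice the Ehrenfest time

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $(M,g)$ be a complete manifold of dimension $d\ge2$ with Euclidean ends. Thus there is a smooth function $r$ with compact sublevel sets such that $\{r\ge r_0\}$ is a finite union of copies of $\mathbb R^d\setminus B(0,r_0)$, on which $r$ is the Euclidean norm. Counting with multiplicity, put
$$\mathcal N(R,\beta)=\#\{\text{resonances of }-\Delta_g\text{ in }[R,R+1]+i[-\beta,0]\}.$$

Let $p=|\xi|_g$ and $\varphi_t=\exp(tH_p)$. Let $\mu$ be Liouville measure on $S^*M$, and let $K\subset S^*M$ be the trapped set, assumed nonempty. Fix $r_1>r_0$, put $\Sigma=S^*M\cap\{r\le r_1\}$, and define
$$\mathcal V(t)=\mu(\Sigma\cap\varphi_{-t}\Sigma),\qquad \gamma=-\limsup_{t\to\infty}\frac{\log\mathcal V(t)}t,$$
$$\Lambda_{\max}=\limsup_{|t|\to\infty}\frac1{|t|}\log\sup_{\Sigma\cap\varphi_{-t}\Sigma}\|d\varphi_t\|,\qquad t_e=\frac{\log R}{2\Lambda_{\max}}.$$
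If $\Lambda_{\max}=0$, replace it by any positive number. We write $O(R^{m+})$ for $O(R^{m+\varepsilon})$ for every $\varepsilon>0$.

### Previous results

For arbitrary smooth trapping, the best bound I know is that of Dyatlov and Galkowski [DG, Theorem 2]:
$$\mathcal N(R,\beta)\le CR^{d-1}\min\Big[\mathcal V\big((1-\varepsilon)t_e\big),\ e^{2\beta t_e}\,\mathcal V\big(2(1-\varepsilon)t_e\big)\Big].\tag{1.1}$$

Stronger bounds are known when $K$ is hyperbolic, of Minkowski dimension $2d_K+1$.

- Sjöstrand and Zworski [SZ], following Sjöstrand [Sj], proved $\mathcal N=O(R^{d_K+})$.
- For convex co-compact hyperbolic manifolds, Dyatlov [Dy1] obtained the exponent $d_K-(\gamma-2\beta)_+$. Cunningham [Cu] and Soares [So] refined this for hyperbolic surfaces.
- For planar obstacles and potentials, Vacossin [Va] lowered the exponent $d_K$ when $\beta<\gamma/2$. His gain is expressed through a return map. For constant return time it equals $(\gamma-2\beta)/(6\Lambda_{\max})$.

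### New results

The first three statements make no structural assumption on the trapped set.

**Theorem A.** For $\beta>0$ and $0<\varepsilon<1$ there is $C$ such that, for large $R$,
$$\mathcal N(R,\beta)\le CR^{d-1}\inf_{0\le s\le\frac23t_e}e^{2\beta s}\,\mathcal V\big((1-\varepsilon)(2t_e+s)\big).$$
In particular $\mathcal N(R,\beta)=O(R^{m+})$ with
$$m=d-1-\frac{\gamma}{\Lambda_{\max}}-\frac{(\gamma-2\beta)_+}{3\Lambda_{\max}}.$$

The term $s=0$ is already at most both entries of the minimum in (1.1). When $\gamma>0$, the exponent improves strictly for every $\beta>0$:

| Range | Exponent from (1.1) | Theorem A |
|---|---|---|
| $\beta\le\gamma/2$ | $d-1-\dfrac{\gamma-\beta}{\Lambda_{\max}}$ | $d-1-\dfrac{4\gamma-2\beta}{3\Lambda_{\max}}$ |
| $\beta\ge\gamma/2$ | $d-1-\dfrac{\gamma}{2\Lambda_{\max}}$ | $d-1-\dfrac{\gamma}{\Lambda_{\max}}$ |

Since $\gamma\le(d-1)\Lambda_{\max}$, the old exponent is never negative. The new one can be, which gives a spectral gap without hyperbolicity.

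**Corollary B.** Suppose $\gamma>\frac34(d-1)\Lambda_{\max}$ and $0<\beta<2\gamma-\frac32(d-1)\Lambda_{\max}$. Then there are no resonances with $-\beta\le\operatorname{Im}\lambda\le0$ and $\operatorname{Re}\lambda$ large.

Both statements follow from a bound in terms of pseudo-orbits. A *$\delta$-orbit* is a Lipschitz curve $\mathbf x$ in $\Sigma$ with $|\dot{\mathbf x}-H_p(\mathbf x)|\le\delta$ almost everywhere, in the Sasaki metric. Define the compact set
$$K(\delta,T)=\{\mathbf x(0):\ \mathbf x\text{ is a $\delta$-orbit on }[-T,T]\}.$$

**Theorem C.** Fix $0<\alpha<\frac12$, $L>0$, $\Lambda>\Lambda_{\max}$ and $\beta'>\beta\ge0$. Put $K_R=K(R^{-\alpha},L\log R)$. There is $C$ such that, for large $R$ and $0\le s\le\frac{\log R}{3\Lambda}$,
$$\mathcal N(R,\beta)\le CR^{d-1}e^{2\beta's}\,\mu(K_R\cap\varphi_{-s}K_R).$$

For hyperbolic $K$, the case $s=0$ recovers the exponent $d_K$ of [SZ] in every dimension (see §5). Taking $s>0$ gives a bound of Vacossin's type with $1/3$ in place of $1/6$.

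**Corollary D.** If $d=2$ and $K$ is a basic hyperbolic set, then
$$\mathcal N(R,\beta)=O\big(R^{\,d_K-(\gamma-2\beta)_+/(3\Lambda_{\max})+}\big).$$

**Sharpness.** Consider a warped product $\mathbb R\times\mathbb S^{d-1}$ with Euclidean ends whose warping function has just one critical point, a nondegenerate minimum. Here $\gamma=\Lambda_{\max}$. By the Weyl law of [Dy2], for $\beta>\gamma/2$ the strip of depth $\beta$ contains at least $cR^{d-1}$ resonances with real part in $[0,R]$. So our exponent $d-2$ is optimal in this example, whereas (1.1) gives $d-\frac32$. For $d=2$, Corollary B gives the optimal gap $\gamma/2$ there.

For $\beta<\gamma/2$, the factor $1/3$ in Theorem A falls short of the factor $1$ known in constant curvature. I do not know whether it can be improved for general trapping.

**Method.** We count zeros of a determinant, as in [Dy1, DG]. Localization at scale $R^{-1/2}$ goes back to [Sj], and [Va] combines it with further propagation. Those works use escape functions. We use instead a convexity property of $K_R$ that holds for every flow.

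The further propagation takes symbols down to scale $R^{-2/3}$, where there is no product calculus. Egorov's theorem still holds there for Weyl symbols, as observed on $\mathbb R^d$ by Bouzouina and Robert [BR]. The only other thing we need is the trace of a product, for which there is an exact formula.

## 2. Preliminaries

### Dynamics

Let $\Gamma_+\subset S^*M$ be the closed set of points trapped in the past. We use these facts from [DG, §2.1]:

- $K\subset\{r<r_0\}$. For $c\ge r_0$, a geodesic segment with endpoints in $\{r\le c\}$ stays in that set. In particular $\mathcal V$ is nonincreasing.
- As $t\to+\infty$, $\varphi_{-t}x\to K$ locally uniformly in $x\in\Gamma_+$.
- A geodesic segment with endpoints in a fixed compact set lies in any prescribed neighbourhood of $K$, apart from a bounded time at each end.

Outside $\Sigma$ the flow is free, so $\|d\varphi_t\|\le Ce^{\Lambda|t|}$ on all of $S^*M$. For a $\delta$-orbit $\mathbf x$, differentiating $\tau\mapsto\varphi_{t-\tau}\mathbf x(\tau)$ gives
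$$\operatorname{dist}\big(\mathbf x(t),\varphi_t\mathbf x(0)\big)\le C\delta e^{\Lambda|t|}.\tag{2.1}$$

Put $h=1/R$ and $\delta=h^\alpha$. Fix
$$\max(\alpha,\tfrac13)<\nu_0<\tfrac12,\qquad \nu_0+\tfrac16<\nu<\tfrac23,\qquad \ell_0=h^{\nu_0}.$$
Thus $\ell_0=o(\delta)$. We need two properties of pseudo-orbits.

**(P1)** A $\delta$-orbit with both endpoints in $K_R$ lies in $K_R$.

Indeed, it can be extended by time $L\log R$ at both ends.

**(P2)** Let $x,y\in S^*M$ be within $O(\ell_0)$ of $\{r\le r_0\}$, let $1\le t\le C$, and suppose $\operatorname{dist}(\varphi_tx,y)=O(\ell_0)$. For small $h$ there is a $\delta$-orbit of duration $t$ from $x$ to $y$.

Indeed, take $\tau\mapsto\varphi_\tau(c(\tau))$, where $c:[0,t]\to S^*M$ joins $x$ to $\varphi_{-t}y$ with speed $O(\ell_0)$.

### Operators

Let $\mathcal W_0=\{r\le r_0,\ \frac12\le p\le2\}$. Fix $\chi\in C_c^\infty(\mathcal W_0^\circ;[0,1])$ equal to $1$ near $K$. Choose $t_0\ge5$ such that
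$$\varphi_{-t}(\mathcal W_0)\cap\operatorname{supp}(1-\chi)\cap\Gamma_+=\emptyset\qquad(t\ge t_0-1).\tag{2.2}$$

Let $\mathcal W=\{r\le r_0+2t_0,\ \frac13\le p\le3\}$. Put $P=\psi f(-h^2\Delta_g)\psi$, where $\psi\in C_c^\infty(M;\mathbb R)$ equals $1$ near $\{r\le r_0+2t_0\}$, and $0\le f\in C_c^\infty(0,\infty)$ equals $\sqrt\lambda$ near $[\frac19,9]$. Then $0\le P\in\Psi_h^{\rm comp}(M)$. Near $\mathcal W$ its principal symbol is $p$, and $P^2=-h^2\Delta_g$ microlocally.

Set $U(t)=e^{-itP/h}$. We use it only along trajectories near $\mathcal W$, where it quantizes $\varphi_t$. The projection $\pi(x,\xi)=(x,\xi/|\xi|_g)$ onto $S^*M$ commutes with $\varphi_t$.

An operator is *tempered* if its norm is $O(h^{-C})$ and *negligible* if its norm is $O(h^\infty)$. We write $A\approx B$ when $A-B$ is negligible.

We use standard semiclassical calculus [Zw]. A *pair* for a symplectomorphism $\kappa:O\to O'$ consists of compactly microlocalized Fourier integral operators $F,F'$ of order zero, associated with $\kappa$ and $\kappa^{-1}$ and having opposite phase normalizations. Then $FF'\in\Psi_h^{\rm comp}$, and we denote its principal symbol by $\sigma(FF')$. See [DZ, §2.2].

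## 3. Weyl symbols down to scale $h^{2/3}$

For $h^\nu\le\ell\le1$, let $S(\ell)$ be the class of symbols supported in a fixed compact set whose derivatives of order $m$ are bounded by $C_m\ell^{-m}$. All statements below are uniform in $\ell$ and in symbols with given constants $C_m$. Asymptotic series are summed by Borel's lemma, which preserves this uniformity and any common support of the terms.

On $\mathbb R^d$, $\operatorname{Op}$ is Weyl quantization. On $M$ put
$$\operatorname{Op}(a)=\sum_j\tilde\psi_j\operatorname{Op}(\psi_ja)\tilde\psi_j,$$
computed in coordinate charts, where $\psi_j$ is a partition of unity and $\tilde\psi_j=1$ near $\operatorname{supp}\psi_j$. These operators have tempered trace norm.

For $\ell=\ell_0$ this is the usual calculus. There $\|\operatorname{Op}(a)\|\le\sup|a|+o(1)$, and products and adjoints have local asymptotic expansions. We do not use these properties for smaller $\ell$.

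Put $\varrho=2-3\nu$, so that $0<\varrho<1-\nu$.

**Lemma 1.** Let $F,F'$ be a pair for $\kappa:O\to O'$, where each of $O,O'$ is open in $T^*M$ or $T^*\mathbb R^d$. For $a\in S(\ell)$,
$$F\operatorname{Op}(a)F'\approx\operatorname{Op}\big(\sigma(FF')\,a\circ\kappa^{-1}+h^\varrho b\big),$$
where $b\in S(\ell)$ and $\operatorname{supp}b\subset\kappa(O\cap\operatorname{supp}a)$.

*Proof. Step 1: one regular factor on $\mathbb R^d$.* For $q\in S(1)$, the Moyal expansion is
$$\operatorname{Op}(q)\operatorname{Op}(a)=\sum_{j<N}h^j\operatorname{Op}(B_j(q,a))+O(h^N\ell^{-N-2d-1}),$$
and likewise in the other order. Here $B_j$ is bidifferential of order $j$ in each argument, with
$$B_0=qa,\qquad B_1=\tfrac1{2i}\{q,a\},\qquad B_j(a,q)=(-1)^jB_j(q,a).$$

To check the remainder, write both symbols as Fourier integrals. The quantizations of plane waves with frequencies $\zeta,\zeta'$ are unitary, and compose with a phase of size $O(h|\zeta||\zeta'|)$. Taylor's formula bounds the remainder by $Ch^N\||\zeta|^N\hat q\|_{L^1}\||\zeta|^N\hat a\|_{L^1}$, which gives the stated estimate.

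So multiplying $\operatorname{Op}(a)$ on either side by $G\in\Psi_h^{\rm comp}$ multiplies $a$ by $\sigma(G)$, up to a symbol in $h^{1-\nu}S(\ell)$ supported in $\operatorname{supp}a$. Fixed microlocal cutoffs equal to $1$ near $\operatorname{supp}a$ may be inserted with negligible error.

In a commutator the even terms cancel. Since $h^2\ell^{-3}\le h^\varrho$,
$$\tfrac ih[\operatorname{Op}(q),\operatorname{Op}(a)]\approx\operatorname{Op}(\{q,a\}+h^\varrho b),\qquad b\in S(\ell),\quad\operatorname{supp}b\subset\operatorname{supp}a.\tag{3.1}$$

*Step 2: Hamiltonian flows on $\mathbb R^{2d}$.* Let $q_t$, $0\le t\le1$, be a real compactly supported Hamiltonian, with flow $\kappa_t$ and unitary propagator $F_t$. Put $a_t=a\circ\kappa_t^{-1}$. Differentiating $F_t^{-1}\operatorname{Op}(a_t)F_t$ and using (3.1), we get
$$F_1\operatorname{Op}(a)F_1^{-1}\approx\operatorname{Op}(a_1)-h^\varrho\int_0^1F_1F_t^{-1}\operatorname{Op}(b_t)F_tF_1^{-1}\,dt,$$
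with $b_t\in S(\ell)$ supported in $\kappa_t(\operatorname{supp}a)$. Apply the same formula on $[t,1]$ to the integrand, and iterate. After $N$ steps the remainder is $O(h^{N\varrho-C})$, with $C$ independent of $N$. This proves the assertion for $F_1,F_1^{-1}$.

*Step 3: general pairs on $\mathbb R^d$.* By Step 1, the part of $a$ away from the microsupport of $F$ contributes negligibly. Every germ of a symplectomorphism agrees with some $\kappa_1$ as in Step 2 [Zw, Theorem 11.4]. By a fixed partition of unity we may therefore assume that $\kappa=\kappa_1$ near the microsupport of a fixed cutoff $Q$ with $\operatorname{Op}(a)\approx Q\operatorname{Op}(a)Q$. Then $FQ\approx GF_1$ and $QF'\approx F_1^{-1}G'$ with $G,G'\in\Psi_h^{\rm comp}$. Steps 1 and 2 give the assertion.

*Step 4: manifolds.* For symbols supported in a fixed compact set, inserting frequency cutoffs in the definition gives
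$$\operatorname{Op}(a)\approx\sum_jS_j'\operatorname{Op}\big((\psi_ja)\circ\kappa_j^{-1}\big)S_j.$$
Here $\kappa_j$ are the cotangent lifts of the charts, and $S_j,S_j'$ are pairs for them, microlocally inverse near the relevant supports. With Step 3, this proves the lemma whenever the target is $\mathbb R^d$.

If the target is $M$, we may assume that $a$ is supported in a fixed compact subset of $O$. Put $a'=\sigma(FF')\,a\circ\kappa^{-1}$ and $A_j=F\operatorname{Op}((\psi_j\circ\kappa)a)F'$. Then $A_j\approx S_j'(S_jA_jS_j')S_j$. Applying the known case to the operator in parentheses and summing, we get
$$F\operatorname{Op}(a)F'\approx\operatorname{Op}(a')+h^\varrho\sum_jS_j'\operatorname{Op}(b_j)S_j,$$
with $b_j\in S(\ell)$ and $\kappa_j^{-1}(\operatorname{supp}b_j)\subset\kappa(\operatorname{supp}a)$. Apply this formula to each term of the last sum, and iterate. ∎

Put $X=\operatorname{Op}(\chi)$ and $U=U(t_0)$.

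**Lemma 2.** Let $a\in S(\ell)$ be supported in $\mathcal W_0$, and suppose $\ell e^{-\Lambda kt_0}\ge h^\nu$. Let $\mathcal M_+=XU$ and $\mathcal M_-=X^*U^*$. Then, uniformly in $k$,
$$\mathcal M_\pm^k\operatorname{Op}(a)(\mathcal M_\pm^*)^k\approx\operatorname{Op}(a_\pm),$$
where $a_\pm\in S(\ell e^{-\Lambda kt_0})$ is supported in $\mathcal W_0\cap\varphi_{\pm kt_0}(\operatorname{supp}a)$.

*Proof.* We treat $\mathcal M=\mathcal M_+$; the other case is the same with time reversed. Put $\mathcal La=\chi^2\,(a\circ\varphi_{-t_0})$, so that
$$\mathcal L^ja=(a\circ\varphi_{-jt_0})\prod_{i=0}^{j-1}\chi^2\circ\varphi_{-it_0}.$$
Along trajectories in $\mathcal W_0$, derivatives of $\varphi_t$ of order $m$ are $O(e^{m\Lambda|t|})$. This is the standard estimate used in [DG, (4.4)]. Since $0\le\chi\le1$, the Leibniz rule bounds derivatives of $\mathcal L^ja$ of order $m$ by
$$C_m\Big(\ell^{-1}e^{\Lambda jt_0}+\sum_{i<j}e^{\Lambda it_0}\Big)^m.$$
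Thus $\mathcal L^ja\in S(\ell e^{-\Lambda jt_0})$, uniformly in $j$.

Apply Lemma 1 to each $\mathcal L^{j-1}a$ and telescope. Since $k=O(\log R)$, all powers of $\mathcal M$ involved are tempered, and
$$\mathcal M^k\operatorname{Op}(a)\mathcal M^{*k}\approx\operatorname{Op}(\mathcal L^ka)+h^\varrho\sum_{j=1}^k\mathcal M^{k-j}\operatorname{Op}(b_j)\mathcal M^{*(k-j)}.$$
Here $b_j\in S(\ell e^{-\Lambda jt_0})$ is supported in $\mathcal W_0\cap\varphi_{jt_0}(\operatorname{supp}a)$.

Each summand has the original form, with the same final scale $\ell e^{-\Lambda kt_0}$, so we can iterate. The terms of generation $n$ total $O((kh^\varrho)^n)$ in $S(\ell e^{-\Lambda kt_0})$ and have the required support. The remainder after $N$ generations is $O((kh^\varrho)^Nh^{-C})$, with $C$ independent of $N$. ∎

The next lemma bounds a trace in an energy window of width $h$.

**Lemma 3.** There is $\tau_0\in(0,1)$ with the following property. Let $\phi$ range over a bounded subset of $C_c^\infty(-\tau_0,\tau_0)$, and put $\Phi=\int\phi(\tau)e^{i\tau/h}U(\tau)\,d\tau$. For $a,b\in S(h^\nu)$ supported in $\mathcal W$,
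$$\big|\operatorname{tr}\big(\operatorname{Op}(a)\Phi\operatorname{Op}(b)\Phi^*\big)\big|\le Ch^{1-d}\sup_{|\tau|\le1}\mu\big(\pi(\operatorname{supp}a)\cap\varphi_\tau\pi(\operatorname{supp}b)\big)+O(h^\infty).$$

*Proof.* Since trace norms are tempered, negligible errors change the trace by $O(h^\infty)$.

Near any point of $\mathcal W$ there are symplectic coordinates $\kappa=(y,\eta)$ with $\eta_1=p$, and a microlocally inverse pair $S,S'$ for $\kappa$ with $SPS'=hD_{y_1}$ microlocally [Zw, Theorem 12.3]. By a fixed finite partition of unity, assume that $b$ is supported in a fixed compact subset of one such chart. Choose $\tau_0$ so that this subset stays in the chart under the flow for $|\tau|\le\tau_0$.

By Lemma 1, $S\operatorname{Op}(a)S'\approx\operatorname{Op}(a')$ and $S\operatorname{Op}(b)S'\approx\operatorname{Op}(b')$. The symbols $a',b'$ are bounded and supported in the images of $\operatorname{supp}a$ and $\operatorname{supp}b$. In the chart, $U(\tau)$ becomes translation by $\tau e_1$. The formula for the Weyl kernel therefore gives $\Phi\operatorname{Op}(b)\Phi^*\approx S'\operatorname{Op}(\tilde b)S$, where
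$$\tilde b(y,\eta)=\iint\phi(\tau)\overline{\phi(\tau')}\,e^{-i(\tau-\tau')(\eta_1-1)/h}\,b'\Big(y-\frac{\tau+\tau'}2e_1,\eta\Big)\,d\tau\,d\tau'.$$
Integrate by parts twice in $\tau-\tau'$, keeping $\tau+\tau'$ fixed. No derivative falls on $b'$, so
$$|\tilde b(y,\eta)|\le C\Big\langle\frac{\eta_1-1}h\Big\rangle^{-2}\int_{-\tau_0}^{\tau_0}|b'(y-\tau e_1,\eta)|\,d\tau.$$

By cyclicity and the exact trace formula for Weyl operators, the trace equals $(2\pi h)^{-d}\int a'\tilde b+O(h^\infty)$. The symplectic volume is $p^{d-1}\,dp\,d\mu$, and $\int\langle(p-1)/h\rangle^{-2}dp=O(h)$. The bound follows. ∎

## 4. Proof of Theorem C

### 4.1. Complex scaling

Let $\omega=1+hz$ with $z\in\Omega=(-2,2)+i(-\beta',2)$. Let $P_\theta$ be the complex scaling of $-h^2\Delta_g$, with scaling starting beyond $r=r_0+3t_0$. Then
$$\mathbf P(z)=P_\theta-\omega^2:H_h^2\to L^2$$
is Fredholm of index zero. Its inverse has a pole at $z$ exactly when $R+z$ is a resonance, with the same multiplicity [DG, §3.1].

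For holomorphic families of operators $H_h^2\to L^2$, write $A\equiv B$ if $A-B\approx\mathcal Z\mathbf P$ for some holomorphic tempered $\mathcal Z$. This relation is preserved under left multiplication by holomorphic tempered families. We quote two facts.

**(R1)** [DG, Lemma 3.3] On $H_h^2$ we have $I\approx\mathcal Z\mathbf P+\mathcal JX$, where $\mathcal Z,\mathcal J:L^2\to H^2_h$ are holomorphic and tempered.

**(R2)** [DG, Lemma 3.2] If $A\in\Psi_h^{\rm comp}$ and $\operatorname{WF}_h(A)\cap\Gamma_+=\emptyset$, then $A\equiv0$.

Mollification gives $a_R\in C^\infty(S^*M;[0,1])$ that equals $1$ within distance $\ell_0$ of $K_R$, is supported within distance $2\ell_0$, and has derivatives $O(\ell_0^{-m})$ of each order $m$. Put
$$\chi_1=\chi\cdot(a_R\circ\pi),\qquad\chi_0=\chi-\chi_1,\qquad X_j=\operatorname{Op}(\chi_j).$$
Also put $\mathbf U_t=e^{it\omega/h}U(t)$ and $\mathbf U=\mathbf U_{t_0}$.

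**Lemma 4.** For $Y\in\{X,X_0,X_1\}$ we have $Y\equiv Y\mathbf U_tX$, uniformly for $|t-t_0|\le1$.

*Proof.* Take $Q\in\Psi_h^{\rm comp}$ microsupported in $\mathcal W_0$ and microlocally equal to $I$ near $\operatorname{supp}\chi$. Since $Y\approx YQ$, it suffices to treat $Q$. We have
$$Q-Q\mathbf U_t=\frac ih\int_0^tQ\mathbf U_\tau(P+\omega)^{-1}(P^2-\omega^2)\,d\tau.$$
By Egorov's theorem, replacing $P^2$ by $P_\theta$ here makes a negligible error. Hence $Q\equiv Q\mathbf U_t$.

By (2.2), the operators $U(-t)QU(t)(I-X)$ are microsupported in a fixed compact set disjoint from $\Gamma_+$. Applying (R2) to a cutoff to that set gives $Q\mathbf U_t(I-X)\equiv0$. ∎

### 4.2. Reduction to $K_R$

A *word* is an operator
$$\operatorname{Op}(c_n)\mathbf U_{t_n}\operatorname{Op}(c_{n-1})\cdots\mathbf U_{t_1}\operatorname{Op}(c_0),$$
where $n=O(\log R)$, $c_j\in\{\chi,\chi_0,\chi_1\}$ and $|t_j-t_0|\le1$. Words are tempered. Put $n_*=2\lceil L\log R/t_0\rceil$.

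**Lemma 5.** The following words are uniformly negligible:

1. $(X_0\mathbf U)^{n_*}X_0$;
2. every word with $c_0=c_n=\chi_1$ and $c_j=\chi_0$ for some $0<j<n$.

*Proof.* Put $Z_0=\operatorname{supp}c_0$ and
$$Z_j=\{x\in\operatorname{supp}c_j:\ \operatorname{dist}(x,\varphi_{t_j}Z_{j-1})\le2\ell_0\}.$$
Put $b_0=1$. For $j\ge1$ choose $b_j$, uniformly bounded in $S(\ell_0)$, equal to $1$ within distance $\ell_0$ of $\varphi_{t_j}Z_{j-1}$ and supported within distance $2\ell_0$. Then $\operatorname{supp}(b_jc_j)\subset Z_j$. The bounded-time Egorov theorem in $S(\ell_0)$ gives, uniformly in $j$,
$$\operatorname{Op}((1-b_j)c_j)\,\mathbf U_{t_j}\operatorname{Op}(b_{j-1}c_{j-1})\approx0.$$
We may thus replace $c_j$ by $b_jc_j$ successively, with total error $nC^nO(h^\infty)=O(h^\infty)$. It suffices to show that $Z_n=\emptyset$.

If not, there are points $x_j\in\operatorname{supp}c_j$ with $\operatorname{dist}(\varphi_{t_j}x_{j-1},x_j)\le2\ell_0$. By (P2), a $\delta$-orbit passes through their projections $\pi x_j$ at the corresponding times.

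In case 1, the middle projection then belongs to $K_R$ by definition. In case 2, before applying (P2), move the two end projections by at most $2\ell_0$ so that they lie in $K_R$. By (P1), all intermediate projections lie in $K_R$. Both conclusions contradict $\pi(\operatorname{supp}\chi_0)\cap K_R=\emptyset$. ∎

By Lemma 4, $X\equiv X_1+X_0\mathbf UX$. Iterating and using Lemma 5(1), we get
$$X\equiv\mathcal EX_1,\qquad\mathcal E=\sum_{j=0}^{n_*}(X_0\mathbf U)^j.\tag{4.1}$$

Let $k\ge0$ be the least integer with $(2k+1)t_0\ge s+3$. For $|\tau|\le1$, repeated use of Lemma 4 followed by (4.1) gives
$$X_1\equiv X_1(\mathbf UX)^k\,\mathbf U_{t_0+\tau}\,(X\mathbf U)^k\,X\mathbf U\,\mathcal EX_1.$$
By Lemma 5(2), we can replace $\mathcal E$ by $I$, and then the last $X$ by $X_1$.

Now average in $\tau$ against a fixed $0\le\phi\in C_c^\infty(-\tau_0,\tau_0)$ of integral $1$. With $\Phi(z)=\int\phi(\tau)\mathbf U_\tau\,d\tau$, we obtain
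$$X_1\equiv W(z)X_1,\qquad W(z)=X_1(\mathbf UX)^k\,\Phi(z)\,\mathbf U(X\mathbf U)^kX_1\mathbf U.\tag{4.2}$$
For small $h$ we have $\|X\|,\|X_1\|\le2$. Therefore
$$\|W(i)\|\le e\,(2e^{-t_0})^{2k+2}\le\tfrac14.\tag{4.3}$$

### 4.3. The Hilbert–Schmidt norm

**Lemma 6.** Uniformly in $z\in\Omega$,
$$\|W(z)\|_{\rm HS}^2\le Ch^{1-d}e^{2\beta's}\mu(K_R\cap\varphi_{-s}K_R)+O(h^\infty).$$

*Proof.* Since $2kt_0=s+O(1)$,
$$\|W\|_{\rm HS}^2\le Ce^{2\beta's}\operatorname{tr}(A\Phi B\Phi^*),$$
where
$$A=\mathcal M_-^kX_1^*X_1\mathcal M_-^{*k},\qquad B=U\mathcal M_+^kX_1X_1^*\mathcal M_+^{*k}U^*.$$
Up to negligible errors, $X_1^*X_1$ and $X_1X_1^*$ quantize symbols in $S(\ell_0)$ supported in $\operatorname{supp}\chi_1$. The restriction on $s$ gives
$$\ell_0e^{-\Lambda kt_0}\ge c\,h^{\nu_0+1/6}\ge h^\nu.$$

Put $Z=\pi(\operatorname{supp}\chi_1)$. By Lemmas 1 and 2, $A\approx\operatorname{Op}(a)$ and $B\approx\operatorname{Op}(b)$, where $a,b\in S(h^\nu)$ are supported in $\mathcal W$ and
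$$\pi(\operatorname{supp}a)\subset\varphi_{-kt_0}Z,\qquad\pi(\operatorname{supp}b)\subset\varphi_{(k+1)t_0}Z.$$
Apply Lemma 3 with the function $\phi(\tau)e^{i\tau z}$. Since the flow preserves $\mu$,
$$\operatorname{tr}(A\Phi B\Phi^*)\le Ch^{1-d}\sup_{t\ge s+2}\mu(Z\cap\varphi_{-t}Z)+O(h^\infty).$$

Suppose $x,\varphi_tx\in Z$ with $t\ge s+2$. Both points are within $2\ell_0$ of $K_R$. By (P2), there are $\delta$-orbits from $K_R$ to $\varphi_1x$ and from $\varphi_{t-1}x$ to $K_R$. By (P1), $\varphi_ux\in K_R$ for $1\le u\le t-1$. Hence
$$\varphi_1(Z\cap\varphi_{-t}Z)\subset K_R\cap\varphi_{-s}K_R,$$
which proves the lemma. ∎

### 4.4. Counting

Combine (R1) with (4.1), and remove the negligible error by a Neumann series. This gives an exact identity on $H_h^2$,
$$I=\mathcal Z_1\mathbf P+\mathcal YX_1,\tag{4.4}$$
with $\mathcal Z_1,\mathcal Y$ holomorphic and tempered.

By (4.2), $(I-W)X_1=\mathcal Z\mathbf P+\mathcal R$ with $\mathcal R$ holomorphic and negligible. Substituting $\mathcal R=\mathcal R\mathcal Z_1\mathbf P+\mathcal R\mathcal YX_1$ gives
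$$(I-\widetilde W)X_1=\mathcal Z_2\mathbf P,\qquad\widetilde W=(I-\mathcal R\mathcal Y)^{-1}W,\tag{4.5}$$
with $\mathcal Z_2$ holomorphic. For small $h$, we have $\|\widetilde W\|_{\rm HS}\le2\|W\|_{\rm HS}$, and $\|\widetilde W(i)\|\le\frac12$ by (4.3).

Put $\mathcal D(z)=\det(I-\widetilde W(z)^2)$ and $H=\sup_\Omega\|\widetilde W\|_{\rm HS}^2$. Then $\log|\mathcal D|\le H$ on $\Omega$. The eigenvalues $w_j$ of $\widetilde W(i)$ satisfy $|w_j|\le\frac12$ and $\sum|w_j|^2\le H$, so $\log|\mathcal D(i)|\ge-2H$. Map $\Omega$ conformally onto the disc, sending $i$ to $0$. Jensen's formula shows that $\mathcal D$ has at most $CH$ zeros in $[0,1]+i[-\beta,0]$.

It remains to compare multiplicities. Let $F(z)$ be a holomorphic Fredholm family that is invertible somewhere. By Gohberg–Sigal factorization [DyZw, Appendix C], its multiplicity at $z_0$ is the dimension of
$$\{\text{meromorphic germs }u\text{ at }z_0:\ Fu\text{ is holomorphic}\}\big/\{\text{holomorphic germs}\}.$$
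By (4.5), $u\mapsto X_1u$ maps this space for $\mathbf P$ into the corresponding space for $I-\widetilde W^2$. By (4.4), the map is injective. So each resonance gives a zero of $\mathcal D$ of at least the same multiplicity.

Thus $\mathcal N(R,\beta)\le CH$. Lemma 6 now gives Theorem C with an extra term $O(h^\infty)$. Since $\mathcal N$ is an integer, that term can be dropped after doubling $C$. ∎

## 5. Consequences

### Proof of Theorem A and Corollary B

Given $0\le s\le\frac23t_e$, put
$$s'=(1-\varepsilon)s,\qquad\beta'=\frac\beta{1-\varepsilon},\qquad\Lambda=\frac{\Lambda_{\max}}{1-\varepsilon/4},\qquad t_1=(1-\varepsilon/2)t_e.$$
Then $s'\le\log R/(3\Lambda)$, and $e^{\Lambda t_1}=R^{\alpha_0}$ with $\alpha_0<\frac12$. Choose $\alpha\in(\alpha_0,\frac12)$ and $L=1/\Lambda_{\max}$.

If $x\in K_R\cap\varphi_{-s'}K_R$, then (2.1) shows that $\varphi_{-t_1}x$ and $\varphi_{s'+t_1}x$ lie within $o(1)$ of $\Sigma$. The segment between them lies in $\Sigma$ apart from a bounded time at each end. So for large $R$,
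$$\mu(K_R\cap\varphi_{-s'}K_R)\le\mathcal V(2t_1+s'-C)\le\mathcal V\big((1-\varepsilon)(2t_e+s)\big).$$
Since $\beta's'=\beta s$, Theorem C gives the first assertion of Theorem A. The exponent follows by taking $s=0$ or $s=\frac23t_e$.

Under the hypothesis of Corollary B, the choice $s=\frac23t_e$ gives a negative exponent. Hence $\mathcal N(R,\beta)=0$ for large $R$. ∎

### Hyperbolic trapped sets

Suppose $K$ is hyperbolic. Take $L$ large and $s$ as in Theorem C. We claim that for each $y\in K_R\cap\varphi_{-s}K_R$ there is $x\in K$ with
$$\operatorname{dist}(\varphi_ty,\varphi_tx)\le CR^{-\alpha}\log R\qquad(0\le t\le s).\tag{5.1}$$

The geodesic segment of $y$ extends to a $\delta$-orbit on $[-T,s+T]$, where $T=L\log R$. By (2.1) and the facts recalled in §2, this curve lies in any prescribed neighbourhood of $K$, apart from a bounded time at each end. The Lipschitz shadowing lemma for hyperbolic sets [Pi, §1.5] gives a geodesic that stays $O(\delta)$-close to it, after a time change with slope $1+O(\delta)$. Since $K$ is locally maximal, on the middle interval this geodesic is $O(e^{-cT})$-close to one in $K$. Taking $cL\ge1$ proves (5.1).

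For $s=0$, (5.1) gives $\mu(K_R)=O(R^{-\alpha(2d-2-2d_K)+})$. Letting $\alpha\to\frac12$ in Theorem C recovers $\mathcal N=O(R^{d_K+})$.

### Proof of Corollary D

Let $J_t(x)$ be the unstable Jacobian, and let $\mathcal P(a)$ be the pressure associated with $J_t^{-a}$. Fix a small $\epsilon_0$, and let $E_t\subset K$ be a maximal $(t,\epsilon_0)$-separated set. We use these standard facts [BoR, PS]:

- $\mathcal P(1)=-\gamma$ and $\mathcal P(d_K)=0$. For every $\epsilon>0$, $\sum_{x\in E_t}J_t(x)^{-a}\le C_\epsilon e^{(\mathcal P(a)+\epsilon)t}$.
- The points that follow $x\in K$ within $4\epsilon_0$ for time $t$ have volume at most $CJ_t(x)^{-1}$. If such a point $x'$ lies in $K$, then $J_t(x')\asymp J_t(x)$.

Fix $0<\alpha'<\alpha$, and take $y,x$ as in (5.1). Choose positive integers $t_\pm=O(\log R)$ with
$$J_{t_-}(\varphi_{-t_-}x)\asymp R^{\alpha'}\asymp J_{t_+}(\varphi_sx).$$

The stable and unstable spaces are one-dimensional and the flow preserves volume. Hence $\|d\varphi_{\pm N}\|\le C_0J_N$ along any segment of length $N$ in $K$, with $C_0$ independent of $N$. Sufficiently small distances therefore grow by a factor at most $2C_0J_N$ over such a segment. Starting from (5.1), they stay below
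$$C_N(2C_0)^{t_\pm/N}R^{\alpha'-\alpha}\log R,$$
which tends to zero if $N$ is fixed and large. So $y$ follows $x$ within $\epsilon_0$ on $[-t_-,s+t_+]$.

Assign to $y$ the integers $t_\pm$, together with points $x_-\in E_{t_-}$, $x_0\in E_s$ and $x_+\in E_{t_+}$ that follow the three consecutive pieces of the orbit of $x$ within $\epsilon_0$. All $y$ with the same data follow a single orbit in $K$ within $3\epsilon_0$. They therefore occupy volume at most $CR^{-2\alpha'}J_s(x_0)^{-1}$.

There are $O(\log^2R)$ choices of $t_\pm$. Since $J_{t_\pm}(x_\pm)\asymp R^{\alpha'}$ and $\mathcal P(d_K)=0$, there are $O(R^{\alpha'd_K+})$ choices for each of $x_\pm$. Summing over $x_0$ gives
$$\mu(K_R\cap\varphi_{-s}K_R)=e^{-\gamma s}\,O\big(R^{-2\alpha'(1-d_K)+}\big).$$
Apply Theorem C with $s=0$ or $s=\log R/(3\Lambda)$. Then let $\alpha'\to\frac12$, $\beta'\to\beta$ and $\Lambda\to\Lambda_{\max}$. ∎
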